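\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{externaltheorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A Short Proof of the Becher--Slaman Theorem\\ on Normality to Different Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How complicated can the set of bases to which a real number is normal be? By \cite{Max53}, this set
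is closed under multiplicative dependence, and by \cite{Sch61}, every set with that closure property
occurs. \cite{BS14} answered the question in terms of definability. They realized every $\Pi^0_3$
set of bases with the closure property by a computable real, and deduced Ditzen's conjecture: the
set of reals normal to at least one base is $\bSigma^0_4$-complete. Completeness at the third level
is due to \cite{KL94} for normality to a fixed base and to \cite{BHS14} for absolute normality.

We give a short proof of the result of Becher and Slaman. Theorem~\ref{t1} is the completeness
theorem, in both its effective and its Borel form. Theorem~\ref{t2} is the realization theorem
behind it, with a stronger conclusion: in the excluded bases even simple normality fails.
Theorems~\ref{t3} and~\ref{t4}, which are Theorems~3 and~5 of their paper, then take a few lines
each. Their Theorem~4, on rates of convergence of discrepancy, is a separate result and is not
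treated here. From analysis we quote only Weyl's classical theorem on uniform distribution.

The original proof, which is the only earlier one we know, is quantitative. It rests on Hilfssatz~5
of \cite{Sch61}, a power saving for sums of products of cosines, and needs the exponent to be
computable. From this and LeVeque's inequality it computes how long each extension of the real must
be. It keeps the discrepancy in one base between an upper and a lower bound by working in a large
power of that base, and it monitors the real to decide when the parameters may change.

Two observations let us dispense with all of this. First, \emph{no rate of convergence is needed}.
We fix the lengths of the extensions in advance and always take a nearly cheapest extension for one
cost function. This is a computable choice however slowly the cost tends to zero. That the cost does
tend to zero follows from the equidistribution of an irrational rotation and Parseval's identity.
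Second, \emph{a departure from normality can be made small by making it brief}. We have only one way
to disturb a base, which is to use the digits $0$ and $1$ in its cube, and the $n$th requirement may
do so during a proportion $2^{-n}$ of the stages. Any one requirement that acts infinitely often
destroys simple normality, while all the requirements beyond the first few have little effect,
whatever they do. So the base used at each stage can be read off from the given formula, without
looking at the real.

Several ingredients are borrowed. Second moments of exponential sums over a Cantor set go back to
\cite{Cas59} and \cite{Sch60}. The basic step of rounding up, appending digits $0$ and $1$, and
minimizing a sum of squared exponential sums is that of \cite{Sch61}; for later developments of his
method see \cite{BBS16} and \cite{NP22}. Using multiplicative independence only through an
irrational rotation, so as to average a Fourier transform over scales, is the idea of the proof of
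Host's theorem by \cite{Hoc21}, which is related to \cite{HS15}. Lemma~\ref{mean} is a finite and
elementary instance of it. Coding a $\Pi^0_3$ condition by densities is in the spirit of
\cite{KL94}. The deductions of Theorems~\ref{t1} and~\ref{t3} from Theorem~\ref{t2} follow
\cite{BS14}. Our contribution is the proof of Theorem~\ref{t2}.

\section{Theorems}

\begin{notation}
Bases are integers $r\geq2$. Let $M$ be the set of bases that are not perfect powers. By unique
factorization, every base is a power of exactly one element of $M$, and $\log r/\log s$ is rational
exactly when $r$ and $s$ are powers of the same element. In that case $r$ and $s$ are
\emph{multiplicatively dependent}. Thus $M$ consists of the least members of the dependence classes.
The fractional part of $\xi$ is $\{\xi\}$, and for $j\geq1$ the $j$th digit of $\xi$ in base $s$ is
$\lfloor s\{s^{j-1}\xi\}\rfloor$.
\end{notation}

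\begin{definition}
A real $\xi$ is \emph{normal to base $r$} when $(r^j\xi)_{j\geq1}$ is uniformly distributed modulo
one. It is \emph{simply normal to base $r$} when each digit has limiting frequency $1/r$ in its
expansion. The first property implies the second.
\end{definition}

An \emph{index} for a real $\xi$ is a program that on input $n$ returns a rational within $2^{-n}$
of $\xi$. The reals we construct are irrational, so their digits in any base can be computed
uniformly from their indices. A $\Sigma^0_4$ set of integers is \emph{complete} if truth of
$\Sigma^0_4$ sentences reduces to it by a computable function. A $\bSigma^0_4$ set of reals is
\emph{complete} if every $\bSigma^0_4$ subset of $\N^\N$ is its preimage under a continuous function;
such a set is not $\bPi^0_4$.

\begin{theorem}\label{t1}
Let $\mathcal{N}$ be the set of reals that are normal to some base.
(1) The indices for computable elements of $\mathcal{N}$ form a $\Sigma^0_4$-complete set.
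(2) $\mathcal{N}$ is $\bSigma^0_4$-complete.
\end{theorem}

Both parts come from one construction.

\begin{theorem}\label{t2}
From a $\Pi^0_3$ formula defining a set $R\subseteq M$ one can compute an index for an irrational
real that is normal to every power of every element of $R$ and simply normal to no other base. The
same holds relative to any oracle.
\end{theorem}

The formula may even mention the real to be constructed. In the next statement a real is presented
to a formula as an element of $\N^\N$ coding its binary expansion.

\begin{theorem}\label{t3}
Let $\phi$ be a $\Pi^0_3$ formula with a real variable and an integer variable. Some computable real
$\xi$ satisfies $\{r\in M:\phi(\xi,r)\}=\{r\in M:\xi\text{ is normal to base }r\}$.
\end{theorem}

The last statement contains the theorem of \cite{Sch61}.

\begin{theorem}\label{t4}
Every set $R$ of bases that is closed under multiplicative dependence computes a real that is normal
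to the bases in $R$ and simply normal to no other base.
\end{theorem}

\section{Lemmas}

\begin{notation}
Write $e(x)=e^{2\pi ix}$. Implied constants, and rates in $o(\cdot)$, may depend on the bases
involved and on the integer parameters declared fixed. They never depend on the stage $m$ or on the
real numbers involved.
\end{notation}

\subsection{On Uniform Distribution}

\begin{externaltheorem}[Weyl; see \citealp{KN74}, Chapter~1]\label{weyl}
(1) A sequence $(x_j)_{j\geq1}$ is uniformly distributed modulo one if and only if
$\sum_{j=1}^Ne(hx_j)=o(N)$ for each integer $h\geq1$.

(2) If $\alpha$ is irrational and $g$ is $1$-periodic and Riemann integrable, then
$\frac1N\sum_{j=1}^Ng(j\alpha+\beta)$ tends to $\int_0^1g$, uniformly in $\beta\in\R$.
\end{externaltheorem}

The uniformity in (2) comes with the usual proof: for $g(x)=e(hx)$ the sum is geometric, and a
general real $g$ lies between two trigonometric polynomials with almost the same integral.

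\subsection{On Extending Expansions}

In every base, stage $m$ will handle the digits between the scales $2^{-m^2}$ and $2^{-(m+1)^2}$.

\begin{definition}
For a base $r$ and integers $m,h\geq1$, let
\[
J_m(r)=\{j\in\Z: 2^{m^2}\leq r^j<2^{(m+1)^2}\},\qquad
S_m(r,h,\xi)=\sum_{j\in J_m(r)}e(hr^j\xi).
\]
\end{definition}

The \emph{windows} $J_1(r),J_2(r),\dots$ partition the positive integers into consecutive intervals.
We have $\#J_m(r)=(2m+1)/\log_2r+O(1)$ and $|S_m(r,h,\xi)|\leq\#J_m(r)\leq3m$.

\begin{definition}
For a base $q$ and a rational $\eta$, let $a$ be the least integer with $q^a\geq2^{m^2}$, and let
\[
X_m(q,\eta)=\Bigl\{q^{-a}\lceil q^a\eta\rceil+\sum_{k\in J_m(q)}d_kq^{-k}\ :\ d_k\in\{0,1\}\Bigr\}.
\]
\end{definition}

This is a finite nonempty set of rationals. Rounding adds at most $q^{-a}$ and the digits add at
most $2q^{-a}$, so
\begin{equation}\label{step}
0\leq\nu-\eta\leq3\cdot2^{-m^2}\qquad\text{for all }\nu\in X_m(q,\eta).
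\end{equation}
The first lemma will show that later stages do not undo the work of stage $m$.

\begin{lemma}\label{stable}
Let $\nu\in X_m(q,\eta)$ and $0\leq\xi-\nu\leq6\cdot2^{-(m+1)^2}$.

(1) For every base $r$ and every $h\geq1$, $|S_m(r,h,\xi)-S_m(r,h,\nu)|\leq24\pi h$.

(2) If $q=p^3$ with $p\in M$, and $s$ is a power of $p$, then the base $s$ expansion of $\xi$ has
the digit $s-1$ in at most $\frac2{3s}\#J_m(s)+O(1)$ of the positions in $J_m(s)$.
\end{lemma}

\begin{proof}
(1) The difference is at most $2\pi h(\xi-\nu)\sum_{j\in J_m(r)}r^j$, and the last sum is less than
$2\cdot2^{(m+1)^2}$.

(2) We may take $m$ so large that $J_m(q)=\{a,\dots,b\}$ with $a<b$. Since $q^b<2^{(m+1)^2}$ and
$q\geq8$, there is an integer $z$ such that
\[
\xi=zq^{-a}+\sum_{a<k<b}d_kq^{-k}+\rho,\qquad 0\leq\rho<7q^{-b}<q^{-(b-1)}.
\]
Hence the $k$th digit of $\xi$ in base $q$ is $d_k$ for $a<k<b$. In base $p$, positions $3a+1$ to
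$3b-3$ are therefore filled with blocks $000$ and $001$. Let $s=p^l$. The $j$th digit in base $s$ is
formed from the base $p$ digits in positions $l(j-1)+1$ to $lj$, and for all but $O(1)$ of the
$j\in J_m(s)$ these positions lie in that range. The digit $s-1$ corresponds to $l$ consecutive
digits $p-1$. If $s>2$, it cannot occur in that range. If $s=2$, it occupies at most a third of it.
\end{proof}

\subsection{On Exponential Sums}

\begin{definition}
A base $r$ is \emph{compatible with $q$} if $q=2$ or if $r$ and $q$ are multiplicatively
independent.
\end{definition}

The value $q=2$ is special because then $0$ and $1$ are all the digits there are.

\begin{lemma}\label{mean}
Fix $h\geq1$ and bases $q$ and $r$, with $r$ compatible with $q$. The mean of $|S_m(r,h,\nu)|^2$
over $\nu\in X_m(q,\eta)$ is $o(m^2)$ as $m\to\infty$, uniformly in $\eta$.
\end{lemma}

\begin{proof}
Write $\E$ for the mean and $N$ for $\#J_m(r)$. The digits $d_k$ are independent fair bits, so for
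real $\lambda$,
\[
|\E\,e(\lambda\nu)|=P(\lambda),\qquad\text{where }
P(\lambda)=\prod_{k\in J_m(q)}|\cos(\pi\lambda q^{-k})|.
\]
Expanding the square gives a bound that does not involve $\eta$:
\[
\E\,|S_m(r,h,\nu)|^2\leq N+2\sum_{\substack{i,j\in J_m(r)\\ i<j}}P\bigl(h(r^j-r^i)\bigr).
\]

Fix $K\geq1$. We keep only $K$ factors of $P(\lambda)$, those that read the leading digits of
$\lambda$. Put
\[
G(u)=\prod_{l=0}^{K-1}|\cos(\pi q^lu)|,\qquad g(x)=G\bigl(q^{\{x\}-2}\bigr).
\]
For $\lambda>0$ and $n=\lfloor\log_q\lambda\rfloor+2$ we have $g(\log_q\lambda)=G(\lambda q^{-n})$.
Therefore
\begin{equation}\label{leading}
P(\lambda)\leq g(\log_q\lambda)\qquad\text{whenever }\{n-K+1,\dots,n\}\subseteq J_m(q).
\end{equation}
For $\lambda=h(r^j-r^i)$ we have $\log_q\lambda=j\alpha+\beta_{j-i}$, where $\alpha=\log_qr$ and the
numbers $\beta_t=\log_q\bigl(h(1-r^{-t})\bigr)$, $t\geq1$, are bounded. If $j\in J_m(r)$, then
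$j\alpha$ lies in the interval $[m^2/\log_2q,\,(m+1)^2/\log_2q)$, whose integer points form
$J_m(q)$. So \eqref{leading} applies unless $j\alpha$ is within $O(1)$ of an endpoint. This excludes
$O(1)$ values of $j$, hence $O(N)$ pairs $(i,j)$, for which we use $P\leq1$. Grouping the other
pairs by $t=j-i$ and using $g\geq0$, we obtain
\begin{equation}\label{rotation}
\E\,|S_m(r,h,\nu)|^2\leq O(N)+2\sum_{t=1}^N\ \sum_{j\in J_m(r)}g(j\alpha+\beta_t).
\end{equation}

If $q=2$, then $G(u)=|\sin(2^K\pi u)|/(2^K\sin\pi u)\leq2^{1-K}$ for $1/4\leq u\leq1/2$. So each
inner sum in \eqref{rotation} is at most $2^{1-K}N$.

Otherwise $\alpha$ is irrational. By Theorem~\ref{weyl}(2), each inner sum is
$N\bigl(\int_0^1g+o(1)\bigr)$, uniformly in $t$. Now $2^KG(u)=\bigl|\prod_{l<K}(1+e(q^lu))\bigr|$,
and this product is a sum of $2^K$ exponentials with distinct integer frequencies. Thus
$\int_0^1G^2=2^{-K}$ by Parseval's identity, and by the Cauchy--Schwarz inequality,
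\[
\int_0^1g=\frac1{\ln q}\int_{q^{-2}}^{q^{-1}}G(u)\,\frac{du}u\leq\frac{q^2}{\ln q}\,2^{-K/2}.
\]

In both cases the upper limit of $N^{-2}$ times the right side of \eqref{rotation} is bounded by a
quantity that tends to $0$ as $K\to\infty$. Since $K$ was arbitrary and $N\leq3m$, the lemma follows.
\end{proof}

A single choice of $\nu$ serves for all compatible bases at once.

\begin{lemma}\label{choice}
There is a computable function $(m,q,\eta)\mapsto\nu_m(q,\eta)\in X_m(q,\eta)$ such that, for each
fixed $q$, $h\geq1$ and $r$ compatible with $q$, we have $S_m(r,h,\nu_m(q,\eta))=o(m)$ as
$m\to\infty$, uniformly in $\eta$.
\end{lemma}

\begin{proof}
Define the cost of $\nu\in X_m(q,\eta)$ as
\[
A_m(q,\nu)=\sum_{r\text{ compatible with }q}\ \sum_{h\geq1}2^{-r-h}\,\frac{|S_m(r,h,\nu)|^2}{m^2}.
\]
Compatibility is decidable and the $(r,h)$ term is at most $9\cdot2^{-r-h}$, so the cost can be
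computed to any precision. Compute each cost to within $1/(2m)$, and let $\nu_m(q,\eta)$ be the least
$\nu$ with the smallest computed value. Its cost exceeds the minimum cost, and hence the mean cost,
by at most $1/m$. For fixed $q$ the mean cost tends to $0$ uniformly in $\eta$: each term does so by
Lemma~\ref{mean}, and the terms are dominated by $9\cdot2^{-r-h}$. Finally,
$|S_m(r,h,\nu)|^2/m^2\leq2^{r+h}A_m(q,\nu)$.
\end{proof}

\section{Proofs of Theorems}

\subsection{Proof of Theorem~\ref{t2}}

Let $R=\{p\in M:\forall x\exists y\forall z\,\theta(p,x,y,z)\}$, where $\theta$ is decidable. We
start with the standard translation into finiteness conditions. Fix a computable enumeration
$(p_n,x_n)_{n\geq1}$ of $M\times\N$. Let $y_n(i)$ be the least $y$ such that either $y=i$ or
$\theta(p_n,x_n,y,z)$ holds for all $z<i$. The function $y_n$ is nondecreasing, and it is bounded
exactly when $\exists y\forall z\,\theta(p_n,x_n,y,z)$. So the sets $W_n=\{i:y_n(i)<y_n(i+1)\}$ are
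uniformly decidable, and for $p\in M$,
\[
p\in R\quad\Longleftrightarrow\quad W_n\text{ is finite for every $n$ with $p_n=p$}.
\]

Next we share out the stages. For each $i\geq1$, partition the integers strictly between $2^i$ and
$2^{i+1}$ into the intervals
\[
B(n,i)=\{m:2^i+2^{i-n}\leq m<2^i+2^{i-n+1}\},\qquad1\leq n\leq i.
\]
Let $T_K$ be the union of all $B(n,i)$ with $n>K$. It has at most $2^{i-K}$ elements between $2^i$
and $2^{i+1}$, so
\begin{equation}\label{tail}
\#\{m\in T_K:m\leq L\}\leq2^{1-K}L\qquad\text{for all }L.
\end{equation}

\noindent\emph{Initial stage.} Set $\xi_1=0$.

\smallskip
\noindent\emph{Stage $m\geq1$.} If $m\in B(n,i)$ and $i\in W_n$, set $q_m=p_n^3$. In every other case
set $q_m=2$. Then set $\xi_{m+1}=\nu_m(q_m,\xi_m)$.

\medskip
By \eqref{step}, the rationals $\xi_m$ converge to a real $\xi$ with
\begin{equation}\label{limit}
0\leq\xi-\xi_m\leq3\sum_{k\geq m}2^{-k^2}\leq6\cdot2^{-m^2}.
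\end{equation}
This yields an index for $\xi$, uniformly in $\theta$. It also shows that Lemma~\ref{stable} applies
at each stage $m$, with $\nu=\xi_{m+1}$. Combining Lemmas~\ref{stable}(1) and~\ref{choice}, for fixed
$q$, $h\geq1$ and $r$ compatible with $q$,
\begin{equation}\label{small}
S_m(r,h,\xi)=o(m)\qquad\text{as $m\to\infty$ through the stages with $q_m=q$}.
\end{equation}
The real $\xi$ is irrational. Indeed, if $h\xi$ were an integer for some $h\geq1$, then
$S_m(2,h,\xi)$ would equal $2m+1$ for all $m$. This contradicts \eqref{small}, because $q_m=2$
whenever $m$ is a power of $2$.

\medskip
\noindent\emph{The case $p\in R$.} Fix a power $r$ of $p$ and integers $h,K\geq1$. Every $W_n$ with
$p_n=p$ is finite. So for all sufficiently large $m\notin T_K$, the base $q_m$ belongs to the finite
set $\{2\}\cup\{p_n^3:n\leq K,\ p_n\neq p\}$, and $r$ is compatible with each member of this set. We
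apply \eqref{small} outside $T_K$. Inside $T_K$ we use \eqref{tail} and the trivial bound $3m$. This
gives
\[
\limsup_{L\to\infty}\frac1{L^2}\sum_{m\leq L}|S_m(r,h,\xi)|\leq3\cdot2^{1-K}.
\]
As $K$ is arbitrary, the upper limit is $0$. Given $N$, take $L$ with $N\in J_L(r)$. Then
$N\geq L^2/\log_2r$, and
\[
\Bigl|\sum_{j=1}^Ne(hr^j\xi)\Bigr|\leq\sum_{m<L}|S_m(r,h,\xi)|+3L=o(L^2)=o(N).
\]
By Theorem~\ref{weyl}(1), $\xi$ is normal to base $r$.

\medskip
\noindent\emph{The case $p\in M\setminus R$.} Fix a power $s$ of $p$, and fix $n$ with $p_n=p$ and
$W_n$ infinite. Let $i\in W_n$ with $i\geq n$. At each of the $2^{i-n}$ stages $m\in B(n,i)$ we have
$q_m=p^3$. The corresponding windows $J_m(s)$ together consist of the integers in $[c4^i,c'4^i)$,
where
\[
c=(1+2^{-n})^2/\log_2s\ <\ c'=(1+2^{1-n})^2/\log_2s.
\]
By Lemma~\ref{stable}(2), the digit $s-1$ occurs in these positions at most
$\frac2{3s}(c'-c)4^i+O(2^i)$ times. If $\xi$ were simply normal to base $s$, it would occur
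$\frac1s(c'-c)4^i+o(4^i)$ times. Since $i$ can be arbitrarily large, $\xi$ is not simply normal to
base $s$.

\medskip
The decidability of $\theta$ was used only to compute $\xi$. For an arbitrary relation $\theta$, the
same construction gives a real with the same normality properties, computed uniformly from $\theta$,
and each $\xi_m$ depends on a fixed finite set of instances of $\theta$. In particular, the theorem
holds relative to any oracle.\qed

\subsection{Proof of Theorem~\ref{t1}}

By Theorem~\ref{weyl}(1),
\[
\mathcal{N}=\bigcup_{r\geq2}\ \bigcap_{h,k\geq1}\ \bigcup_{N_0\geq1}\ \bigcap_{N\geq N_0}
\Bigl\{\xi:\Bigl|\sum_{j=1}^Ne(hr^j\xi)\Bigr|\leq N/k\Bigr\}.
\]
The innermost sets are closed, so $\mathcal{N}$ is $\bSigma^0_4$. Given an index for $\xi$, the
innermost condition is $\Pi^0_1$, and being an index for a real is $\Pi^0_2$. So the set in (1) is
$\Sigma^0_4$.

For hardness in (1), take a sentence $\exists t\,\phi(t)$ with $\phi$ a $\Pi^0_3$ formula. Let $R$
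contain the $t$th element of $M$ exactly when $\phi(t)$ holds. Theorem~\ref{t2} computes from the
sentence an index for a real that lies in $\mathcal{N}$ exactly when $R\neq\emptyset$, that is,
exactly when the sentence is true.

For hardness in (2), let $Y\subseteq\N^\N$ be $\bSigma^0_4$. Closed subsets of $\N^\N$ are countable
intersections of clopen sets, so there are clopen sets $C_{t,x,y,z}$ with
\[
\gamma\in Y\quad\Longleftrightarrow\quad\exists t\forall x\exists y\forall z\ (\gamma\in C_{t,x,y,z}).
\]
Given $\gamma$, run the construction with $\theta(p,x,y,z)$ meaning that $\gamma\in C_{t,x,y,z}$,
where $p$ is the $t$th element of $M$. The resulting real $\xi(\gamma)$ lies in $\mathcal{N}$ exactly
when $\gamma\in Y$. Each $\xi_m$ is determined by finitely many clopen conditions on $\gamma$, so it
is a continuous function of $\gamma$. By \eqref{limit}, these functions converge uniformly. Hence
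$\gamma\mapsto\xi(\gamma)$ is continuous.\qed

\subsection{Proof of Theorem~\ref{t3}}

Let $(\Psi_k)$ be the standard enumeration of the partial computable functions. The set $R_k$ of all
$r\in M$ such that $\Psi_k$ is total and $\phi(\Psi_k,r)$ holds is $\Pi^0_3$, uniformly in $k$. By
Theorem~\ref{t2}, there is a computable $f$ such that $\Psi_{f(k)}$ is total and codes the binary
expansion of a real whose bases of normality in $M$ are exactly the elements of $R_k$. Kleene's
recursion theorem \citep[Chapter~11]{Rog87} gives $k$ with $\Psi_k=\Psi_{f(k)}$. Then $\Psi_k$ is
total, and the real that it codes is as required.\qed

\subsection{Proof of Theorem~\ref{t4}}

The set $R$ consists of the powers of the elements of $R\cap M$. Apply Theorem~\ref{t2} to $R\cap M$,
with $R$ as the oracle.\qed

\end{document}
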